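# A formula for a positive metric on an ample bundle over a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Pingali proved that a parabolic bundle on a compact Riemann surface, arising from a good Kawamata cover, is ample if and only if it is Nakano positive. We prove this by writing the metric down: the squared length of a vector is the least weighted $L^2$ integral of a holomorphic extension to the universal cover. One integration by parts shows that extensions exist, and the curvature is positive because $1-|x|^2$ is superharmonic. The proof uses no stability, filtration or nonlinear equation. It also removes the hypothesis that a good cover exists.

## 1. Introduction

### Conventions

A holomorphic vector bundle $V$ is *ample* if, for every coherent sheaf $\mathcal F$, the sheaf $S^mV\otimes\mathcal F$ is globally generated for all large $m$. Equivalently, $\mathcal O_{\mathbb P(V)}(1)$ is ample [Ha].

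On a Riemann surface, the Chern curvature of a Hermitian metric is $R\,dz\wedge d\bar z$ with $R$ self-adjoint. Griffiths and Nakano positivity both mean $R>0$, and we then call the metric *positive*. A local holomorphic section $s$ satisfies

$$\partial_z\partial_{\bar z}|s|^2=|\nabla_z s|^2-\langle Rs,s\rangle. \tag{1}$$

A standard consequence is that a metric is positive if and only if the squared dual norm is strictly plurisubharmonic (psh) on $V^*$ off the zero section.

### Previous results

Ample bundles on compact Riemann surfaces admit positive metrics. The known proofs follow three routes.

* **Stability.** Umemura [Um] filters the bundle by stable bundles of positive degree. He applies the Narasimhan–Seshadri theorem to each piece and shows that positivity passes to extensions.
* **Base change.** Campana and Flenner [CF] prove a geometric characterization of ample bundles on curves using finite covers. See also the account in [XYY, Remark 1.8].
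* **Nonlinear PDE.** Li, Zhang and Zhang [LZZ] use the Uhlenbeck–Yau continuity method. Murakami [Mu] solves Demailly's system. Xiong, Yang and Yau [XYY] use a prescribed Hermitian–Yang–Mills flow, and can even prescribe the curvature.

Du and Xie [DX] recently gave a counterexample in dimension two.

Biswas and Pingali [BP, Theorem 4.5] proved the parabolic version on curves, which is the theorem treated here:

> Let $E_*$ be a parabolic bundle on a compact Riemann surface, arising from a good Kawamata cover. Then $E_*$ is parabolic ample if and only if it is Nakano positive.

Their proof follows Umemura's. It rests on the numerical criterion for parabolic ampleness, the Harder–Narasimhan and Jordan–Hölder filtrations, and the existence of Hermite–Einstein metrics on stable parabolic bundles.

### What is new

We replace all of these ingredients by one formula. Let $\Delta$ be the unit disc and $d\lambda$ Lebesgue measure.

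**Theorem A.** *Let $V$ be an ample bundle on a compact Riemann surface $Y$ of genus at least $2$, and let $h$ be any Hermitian metric on $V$. Pull $(V,h)$ back by the universal covering $\Delta\to Y$. For $x\in\Delta$ and $v\in V_x$, put*

$$|v|_H^2=\min\left\{\int_\Delta \frac{1-|x|^2}{|1-x\bar z|^2}\,\frac{|s(z)|_h^2}{1-|z|^2}\,d\lambda(z)\ :\ s\in H^0(\Delta,V),\ s(x)=v\right\}. \tag{2}$$

*Then $H$ descends to a smooth positive Hermitian metric on $V\to Y$, invariant under every automorphism of $(Y,V,h)$.*

To my knowledge, this formula and its proof are new. Beyond calculus and elementary function theory, the proof uses only uniformization, the Riesz representation theorem and Weyl's lemma. It starts from the definition of ampleness and treats all ranks at once. It needs no structure theorem for bundles on curves or on their covers, and the only equation it solves is the linear $\bar\partial$-equation on the disc.

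When the good cover has genus at least $2$, the hard direction of the Biswas–Pingali theorem is immediate: take $h$ invariant under the Galois group. Section 3 proves the equivalence for every parabolic bundle with rational weights, in every genus, whether or not a good cover exists. The higher-dimensional results of [BP] are not discussed here.

Several ingredients are classical. The function $|P|^{2/m}$ below is a psh Finsler metric in the sense of Kobayashi [Ko]. The auxiliary weight in Lemma 1 is in the spirit of [DF, OT], and Lemma 2 is Hörmander's duality argument [Hö]. Minimal extensions for a varying Hilbert norm appear in [BeL]. Smoothing negatively curved metrics by convolution appears in [BeP].

## 2. Proof of Theorem A

Put $\rho=1-|z|^2$. Integrals are over $\Delta$ with respect to $d\lambda$. Unmarked norms on $V$ and $V^*$ come from $h$. We write $\bar\partial t=t_{\bar z}\,d\bar z$.

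**Lemma 1.** *There is a constant $C$ such that every smooth compactly supported section $t$ of $V^*$ over $\Delta$ satisfies*

$$\int \rho^{-1}|t|^2\le C\int\rho\,|t_{\bar z}|^2 .$$

*Proof.* By ampleness, $S^mV\otimes T_Y$ is globally generated for some $m\ge3$. Over $\Delta$, write a set of generating sections as $P_1\partial_z,\dots,P_\ell\partial_z$. Then
$$P=(P_1,\dots,P_\ell):V^*\to\mathbb C^\ell$$
is holomorphic and is a homogeneous polynomial of degree $m$ on each fibre. It vanishes only on the zero section. Let $P'$ be its derivative along the fibres.

The vector $\partial_z$ has hyperbolic length $1/\rho$, so $|P(\xi)|/\rho$ and $|P'(\xi)\eta|/\rho$ are invariant under deck transformations. Put $u=P\circ t:\Delta\to\mathbb C^\ell$. Then $u_{\bar z}=P'(t)\,t_{\bar z}$, so homogeneity and the compactness of $Y$ give

$$|u|\gtrsim\rho\,|t|^m,\qquad |u_{\bar z}|\lesssim\rho\,|t|^{m-1}|t_{\bar z}|. \tag{3}$$

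Implied constants are independent of $t$ and of the parameter $\delta$ introduced next.

For $\delta>0$, consider the smooth function $\Phi(u)=(|u|^2+\delta)^{1/m}-\delta^{1/m}$ on $\mathbb C^\ell$. It is psh because $\log(|u|^2+\delta)$ is psh. It is also a concave function of $|u|^2$. Hence, at $u\ne0$, its derivatives $\Phi_j=\partial\Phi/\partial u^j$ and its Levi form $L(\eta)=\sum\Phi_{j\bar k}\eta^j\bar\eta^k$ satisfy

$$\Big|\sum\Phi_j\eta^j\Big|\le|u|^{2/m-1}|\eta|,\qquad 0\le L(\eta)\le|u|^{2/m-2}|\eta|^2. \tag{4}$$

Define smooth compactly supported functions on $\Delta$ by
$$\psi=\Phi(u),\qquad A=\sum\Phi_j(u)\,u^j_z,\qquad B=\sum\Phi_j(u)\,u^j_{\bar z}.$$
By (3) and (4),

$$|B|\lesssim\rho^{2/m}|t||t_{\bar z}|,\qquad L(u_{\bar z})\lesssim\rho^{2/m}|t_{\bar z}|^2. \tag{5}$$

These bounds also hold where $t=0$, since $u_{\bar z}=0$ there.

The chain rule gives $\psi_z=A+\bar B$. It also gives $A_{\bar z}-B_z=L(u_z)-L(u_{\bar z})$, because the terms containing $\Phi_{jk}$ or $u_{z\bar z}$ cancel. Therefore

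$$\psi_{z\bar z}=2\operatorname{Re}B_z+L(u_z)-L(u_{\bar z})\ \ge\ 2\operatorname{Re}B_z-L(u_{\bar z}). \tag{6}$$

Let $a=1-2/m\in(0,1)$. Then
$$|(\rho^a)_z|\le\rho^{a-1},\qquad -(\rho^a)_{z\bar z}=a(1-a|z|^2)\rho^{a-2}\ge a(1-a)\rho^{a-2}.$$
Multiply (6) by $\rho^a$, integrate by parts, and apply (5):

$$a(1-a)\int\rho^{a-2}\psi\ \le\ 2\int\rho^{a-1}|B|+\int\rho^aL(u_{\bar z})\ \lesssim\ \int|t||t_{\bar z}|+\int\rho\,|t_{\bar z}|^2 .$$

As $\delta\to0$, the function $\psi$ converges uniformly to $|u|^{2/m}\gtrsim\rho^{2/m}|t|^2$, and its support stays fixed. Put $I=\int\rho^{-1}|t|^2$ and $J=\int\rho|t_{\bar z}|^2$. By Cauchy–Schwarz we obtain $I\lesssim\sqrt{IJ}+J$, and hence $I\lesssim J$. ∎

Let $\mathcal H$ be the Hilbert space of holomorphic sections $s$ of $V$ over $\Delta$ with $\|s\|^2=\int\rho^{-1}|s|^2<\infty$.

**Lemma 2.** *For each $x\in\Delta$, the evaluation map $e_x:\mathcal H\to V_x$ is surjective.*

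*Proof.* Given $v\in V_x$, choose a smooth compactly supported section $s_0$ that is holomorphic near $x$ and has $s_0(x)=v$. The section $f=(s_0)_{\bar z}/(z-x)$ is smooth, compactly supported, and zero near $x$.

Let $t$ range over the sections in Lemma 1, and let a dot denote the pairing of $V^*$ with $V$. By that lemma, the functional
$$t_{\bar z}\longmapsto-\int t\cdot f$$
is well defined and bounded on a subspace of $L^2(V^*,\rho\,d\lambda)$. By the Riesz theorem it is given by pairing with some $b\in L^2(V,\rho^{-1}d\lambda)$. This says that $b_{\bar z}=f$ in the sense of distributions.

By Weyl's lemma, $s=s_0-(z-x)b$ is holomorphic on $\Delta$, and $b$ is holomorphic near $x$. Thus $s\in\mathcal H$ and $s(x)=v$. ∎

*Proof of Theorem A.* Let $Q_x(s)$ denote the integral in (2).

**Smoothness.** The kernel $(1-|x|^2)/|1-x\bar z|^2$ is smooth and positive for $(x,z)\in\Delta\times\overline\Delta$. So $Q_x(s)$ is finite exactly when $s\in\mathcal H$, and we may differentiate it in $x$ under the integral sign. Moreover, $Q_x(s)=\langle T_xs,s\rangle_{\mathcal H}$ for positive invertible operators $T_x$ that depend smoothly on $x$ in operator norm.

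In a local holomorphic frame, $e_x$ is holomorphic in $x$ in operator norm, by the Cauchy estimates. By Lemma 2, the smooth matrix $M_x=e_xT_x^{-1}e_x^*$ is positive definite. The section $T_x^{-1}e_x^*M_x^{-1}v$ takes the value $v$ at $x$ and is $Q_x$-orthogonal to $\ker e_x$. It therefore attains the minimum in (2), which equals $v^*M_x^{-1}v$. So $H$ is a smooth Hermitian metric.

**Invariance.** With $\varphi_z(x)=(x-z)/(1-x\bar z)$, we have

$$Q_x(s)=\int\big(1-|\varphi_z(x)|^2\big)\,|s(z)|^2\,\frac{d\lambda(z)}{\rho(z)^2}. \tag{7}$$

The pseudohyperbolic distance $|\varphi_z(x)|$ and the measure $d\lambda/\rho^2$ are Möbius invariant. Hence $H$ is preserved by every holomorphic isometry of the bundle $(V,h)\to\Delta$ that covers a Möbius transformation. These include the deck transformations and the lifts of all automorphisms of $(Y,V,h)$.

**Positivity.** Fix $x_0$ and a nonzero $v\in V_{x_0}$, and let $s$ attain the minimum in (2). By definition, $|s(x)|_H^2\le Q_x(s)$ for all $x$, with equality at $x_0$. Therefore, at $x_0$, formulas (1) and (7) give

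$$\langle Rv,v\rangle_H\ \ge\ -\partial_x\partial_{\bar x}|s(x)|_H^2\ \ge\ -\partial_x\partial_{\bar x}Q_x(s)\ =\ \int|\varphi_z'(x_0)|^2\,|s(z)|^2\,\frac{d\lambda(z)}{\rho(z)^2}\ >\ 0 .\qquad∎$$

**Example.** Let $V$ be a line bundle and let $h$ have constant curvature. Over $\Delta$ there is a holomorphic frame $e$ with $|e|^2=\rho^c$, where $c=\deg V/(g_Y-1)$. Formula (2) gives $|e(0)|_H^2=\int\rho^{c-1}$. This is finite exactly when $\deg V>0$, so the weight in (2) detects the precise threshold for ampleness.

## 3. The parabolic theorem

### Definitions

Let $E_*$ be a parabolic bundle with rational weights on a compact Riemann surface $X$, with parabolic divisor $D$. Let $N_p$ be the least common denominator of the weights at $p$. For $p\notin D$, the weights are $0$ and $N_p=1$.

We recall the standard orbifold description [Bi1]. Take a coordinate $z$ centred at $p$ and a local frame $(e_j)$ of $E$ adapted to the flag, where $e_j$ has weight $\alpha_j$. For a multiple $n$ of $N_p$, the *chart of order $n$* is the disc with coordinate $w$, where $z=w^n$. The pull-back of $E$ to the punctured chart is extended over $w=0$ by the frame

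$$\tilde e_j=w^{-n\alpha_j}e_j. \tag{8}$$

The $n$-th roots of unity act by rotating $w$, and by constant diagonal matrices in this frame. The frame of order $kn$ is the pull-back of the frame of order $n$.

Let $Y\to X$ be a finite Galois cover whose ramification index over each $p$ is a multiple of $N_p$. The frames (8) define an equivariant bundle $V$ on $Y$. We use one standard algebraic fact, which holds in every dimension and involves no metrics [Bi2, BL]:

$$E_*\text{ is parabolic ample}\iff V\text{ is ample}. \tag{9}$$

The choice of $Y$ is immaterial. Any two such covers are dominated by a third, and a bundle is ample if and only if its pull-back by a finite surjective map is ample.

Fix a positive multiple $n_p$ of $N_p$ for each $p\in D$, and put $n_p=1$ elsewhere. Call a positive metric on $E|_{X\setminus D}$ **positive of orders $(n_p)$** if, at each $p\in D$, it extends to a smooth positive Hermitian metric on the chart of order $n_p$.

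**Theorem B.** *For every such choice of $(n_p)$, the bundle $E_*$ is parabolic ample if and only if it has a positive metric of orders $(n_p)$.*

This contains [BP, Theorem 4.5]. A good Kawamata cover is a cover as above that is branched exactly over $D$. If the $n_p$ are its ramification indices, the metrics in Theorem B are precisely the descents of invariant Nakano positive metrics on $V$. These are the metrics constructed in [BP].

One may also take $n_p=N_p$, whether or not the given cover is minimal. The local groups then act faithfully on the central fibres, hence freely on the frame bundles. The unitary frames therefore descend to a smooth submanifold with unitary isotropy, which is admissibility as worded in [BP, Definition 3.1]. The curvature dominates a cone metric of angle $2\pi/N_p$, which is the form of positivity in [BP, Lemma 4.1]. Strict positivity must refer to one fixed order at each point, since further ramification makes the curvature vanish there. Theorem B covers every choice.

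### Proof of Theorem B

Choose a finite set $S\supset D$ with at least five points, and a common multiple $M\ge2$ of the $n_p$. By Riemann–Roch there is a meromorphic function $\theta$ on $X$ with a simple zero at each point of $S$. Let $Y$ be the compact Riemann surface of $\theta^{1/M}$. It is a connected cyclic cover of $X$, totally ramified over $S$. By Riemann–Hurwitz,
$$2g_Y-2\ge-2M+5(M-1)>0.$$
Let $V$ be the equivariant bundle on $Y$ associated with $E_*$.

**Positive implies ample.** A positive metric of orders $(n_p)$ pulls back to a smooth metric $H$ on $V$. Its curvature is semipositive, and positive outside a finite set. Choose a smooth function $\tau$ on $Y$ that is strictly subharmonic near this set. Then $e^{-\varepsilon\tau}H$ is positive for small $\varepsilon>0$. It induces a positive metric on $\mathcal O_{\mathbb P(V)}(1)$, so $V$ is ample by Kodaira's theorem. Now apply (9).

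**Ample implies positive.** By (9), $V$ is ample. Apply Theorem A with $h$ averaged over the Galois group. The resulting invariant positive metric descends to $X$ away from the branch points. It has the required form at every $p$ over which the ramification index is $n_p$.

It remains to smooth the metric at the finitely many $p$ where the index is $kn_p$ with $k>1$. Let $w$ be the coordinate on the chart of order $n_p$, so that $Y$ has a local coordinate $\zeta$ with $w=\zeta^k$. In the frame dual to (8), the squared dual norm is invariant under multiplication of $\zeta$ by $k$-th roots of unity. It is therefore a continuous function $G(w,\xi)$, positive definite Hermitian in $\xi$ and smooth for $w\neq0$. The function $G(\zeta^k,\xi)$ is smooth, and strictly psh for $\xi\ne0$.

Put $G_0=e^{|w|^2}|\xi|^2$, which is strictly psh for $\xi\ne0$, and shrink the disc slightly. By compactness and homogeneity, $(G-\varepsilon G_0)(\zeta^k,\xi)$ is psh for some $\varepsilon>0$. So $G-\varepsilon G_0$ is psh for $w\ne0$. Being continuous, it is also psh across $w=0$.

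Convolve in $w$ with a nonnegative radial mollifier of radius $\delta$. The result
$$G_\delta=(G-\varepsilon G_0)_\delta+\varepsilon(G_0)_\delta$$
is smooth, positive definite Hermitian in $\xi$, and strictly psh for $\xi\ne0$.

Fix a radial cutoff $0\le\chi\le1$ with small support, equal to $1$ near $w=0$, and replace $G$ by
$$\chi G_\delta+(1-\chi)G .$$
On the compact annulus where $\chi$ passes from $1$ to $0$, the coefficients of $G_\delta$ converge to those of $G$ in $C^2$. Hence, for small $\delta$, the new function is smooth, and strictly psh for $\xi\ne0$, on the whole chart.

It is invariant under the $n_p$-th roots of unity, because the mollifier and the cutoff are radial. It equals $G$ outside the support of $\chi$. After making this change at each such $p$ and dualizing, we obtain a positive metric of orders $(n_p)$. ∎
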